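\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\1{\mathbf{1}}
\def\vx{\mathbf{x}}
\def\vy{\mathbf{y}}
\def\vz{\mathbf{z}}
\def\vu{\mathbf{u}}
\def\vf{\mathbf{f}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{The exact window of synchronization for coupled chaotic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact threshold for stable synchronization of real analytic interval maps coupled on an arbitrary connected graph. It is determined by the extreme positive eigenvalues (EVs) of the normalized graph Laplacian and by the periodic orbits in the interior of the interval. Periodic orbits on the boundary play no role, even when they are transversally unstable. For the logistic map $at(1-t)$, $3\le a\le4$, the Lipschitz constant $a$ in the condition of Medvedev and Tang is replaced by the optimal constant $a-2$. We also show that random initial conditions close to synchrony synchronize with high probability throughout the window predicted by the Lyapunov exponent of a typical orbit. On dense random graphs, and on Cayley graphs of at least logarithmic degree, the allowed amplitude of the perturbation does not depend on the number of nodes. As an application, we show that the maps $4t(1-t)$ can be stably synchronized on arbitrarily large $d$-regular graphs if and only if $d\ge15$.
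\end{abstract}

\section{Introduction}
Identical chaotic systems can lock onto a common trajectory when they are coupled \cite{PRK}. Whether they do depends on the balance between the instability of each system and the averaging performed by the network. For diffusively coupled copies of an interval map $f$, the contribution of the network is measured by one number $\sigma$, the norm of the coupling matrix in the directions transverse to synchrony. The problem is to decide how small $\sigma$ has to be.

Linearizing about a typical orbit, Jost and Joy \cite{JJ} arrived at the condition $\sigma e^{\chi}<1$, where $\chi$ is the Lyapunov exponent of $f$. Nonlinear stability has been proved under stronger assumptions. Medvedev and Tang \cite{MT} showed that the synchronous states attract all nearby trajectories if $\sigma F<1$, where $F=\max|f'|$. A global criterion in terms of $F$ appears in \cite{JJ}. The theories of Ashwin, Buescu, and Stewart \cite{ABS} and of Lu, Atay, and Jost \cite{LAJ} replace $F$ by the largest growth rate of the derivative on an attractor of $f$, so that every invariant measure has to be transversally stable. For the standard example $f(t)=4t(1-t)$, the fixed point $0$ keeps all these criteria at $\sigma<1/4$, whereas the prediction of \cite{JJ} is $\sigma<1/2$. In practice, thresholds are located by testing orbits of low period \cite{HCP,MMPM}. Sharp transitions have been established for certain piecewise linear maps \cite{ZW}.

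If only the typical transverse exponent is negative, the general theory gives a basin of positive measure \cite{AYYK,ABS}. These results concern a fixed system and do not say how the basin changes as the network grows. For infinite globally coupled populations, S\'elley and Tanzi \cite{ST} proved stability of synchronous states assuming uniform transverse contraction.

This paper has two aims. The first is to find the optimal constant in the theorem of \cite{MT}. For analytic maps it is the supremum of the expansion rates of the \emph{interior} periodic orbits (Theorem~\ref{thm.exact}). When the recurrent dynamics stay away from the endpoints, this is what \cite{ABS,LAJ} suggest in combination with Katok's closing argument \cite{Kat}. What is new is that the endpoints can always be discarded, so that transverse stability of all invariant measures is not necessary. We compute the constant for the logistic family, and we show that the prediction of \cite{JJ} for $4t(1-t)$ is exact on every graph. The second aim is to justify the condition $\sigma e^\chi<1$ for random initial data, with bounds that survive the limit of large networks (Theorem~\ref{thm.random}). In Section~\ref{sec.conn}, both results are applied to Cayley graphs, random graphs, and expanders.

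\section{Stability analysis}\label{sec.stab}
Let $\Gamma$ be a connected undirected graph on the nodes $1,\dots,n$, $n\ge2$, with adjacency matrix $A$ and degrees $d_i$. The normalized Laplacian $L=I_n-\operatorname{diag}(d_i)^{-1}A$ has EVs
\[
0=\lambda_1<\lambda_2\le\dots\le\lambda_n\le2 .
\]
Given a $C^2$ map $f$ of $I=[0,1]$ into itself and a coupling strength $\epsilon>0$, we study the system of \cite{JJ,MT},
\be\label{coup}
\vx_{k+1}=T\vx_k:=K\vf(\vx_k),\qquad K=I_n-\epsilon L,
\ee
where $\vx=(x^{(1)},\dots,x^{(n)})\in I^n$ and $\vf$ applies $f$ to each coordinate. If $\epsilon\le1$, then $K$ is a stochastic matrix, and
\be\label{hull}
T^k(J^n)\subset \big(f^k(J)\big)^n\quad\text{for every interval } J\subset I .
\ee
If $\epsilon>1$, the cube $I^n$ need not be invariant, and trajectories are followed for as long as they remain in it.

With the weights $\pi_i=d_i/\sum_jd_j$, define
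\[
m(\vx)=\sum_i\pi_ix^{(i)},\qquad v(\vx)^2=\sum_i\pi_i\big(x^{(i)}-m(\vx)\big)^2,\qquad \osc\vx=\max_{i,j}|x^{(i)}-x^{(j)}| .
\]
The matrix $K$ fixes $\1=(1,\dots,1)$ and is self-adjoint in the inner product with weights $\pi_i$. Hence
\be\label{K}
m(K\vx)=m(\vx),\quad v(K\vx)\le\sigma v(\vx),\quad\text{where}\quad \sigma:=\max\{|1-\epsilon\lambda_2|,|1-\epsilon\lambda_n|\}.
\ee
Since $2v(\vx)^2=\sum_{i,j}\pi_i\pi_j(x^{(i)}-x^{(j)})^2$, we also have
\be\label{lip}
v(\vf(\vx))\le v(\vx)\sup_J|f'|\qquad\text{for }\vx\in J^n .
\ee
The set of synchronous states $\D=\{t\1:t\in I\}$ is \emph{stable} if $\sup_kv(\vx_k)\to0$ as $v(\vx_0)\to0$, and \emph{unstable} otherwise. It is \emph{asymptotically stable} if it is stable and $v(\vx_k)\to0$ whenever $v(\vx_0)$ is small enough.

For a point $p$ of period $q$, let $\Lambda(p)=|(f^q)'(p)|^{1/q}$, and set
\be\label{Fstar}
F_*=\sup\big(\{1\}\cup\{\Lambda(p):\ p\in(0,1)\text{ is periodic}\}\big).
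\ee
A cycle of $f$ contained in $\{0,1\}$ is called a \emph{boundary cycle}. An interior point that is mapped to an endpoint is critical. Therefore, $\Lambda=0$ on every cycle that meets both $(0,1)$ and $\{0,1\}$.

\begin{thm}\label{thm.exact}
Let $f:I\to I$ be real analytic and $0<\epsilon\le1$. If $\sigma F_*<1$, that is, if
\be\label{window}
\lambda_2^{-1}(1-F_*^{-1})<\epsilon<\lambda_n^{-1}(1+F_*^{-1}),
\ee
then $\D$ is asymptotically stable, and nearby trajectories approach it exponentially fast. If $\sigma F_*>1$, then $\D$ is unstable.
\end{thm}

Under the hypotheses of \cite{MT} we have the following version.

\begin{thm}\label{thm.C2}
Let $f:I\to I$ be $C^2$ and $\epsilon>0$. Let $B$ be the largest value of $\Lambda$ on a boundary cycle, or $0$ if there is none. If $\sigma\max\{F_*,\sqrt B\}<1$, then $\D$ is asymptotically stable. If $F_*>1$ and $\sigma F_*>1$, then $\D$ is unstable.
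\end{thm}

Since $\max\{F_*,\sqrt B\}\le F$ when $F>1$, Theorem~\ref{thm.C2} contains \cite[Theorem~2.2]{MT}.\footnote{The constant $F$ is printed in \cite{MT} as $\max|f|$, but the proof there uses $\max|f'|$.} The gain can be computed for the classical chaotic maps.

\begin{thm}\label{thm.explicit}
For $f_a(t)=at(1-t)$ with $3\le a\le4$, one has $F_*=a-2$, whereas $F=a$. For every polynomial $f:I\to I$ of degree $N\ge2$, one has $F_*\le N$. Equality holds for the Chebyshev polynomial rescaled to $I$, for which $F=B=N^2$.
\end{thm}

The proofs of the first two theorems use a Lyapunov function with singular weights. We write $a\asymp b$ if $C^{-1}b\le a\le Cb$. In this section, constants may depend on $\Gamma$. Let $\theta:I\to(0,1]$ be such that $\Sigma=\{t:\theta(t)<1\}$ is finite. Put $V=0$ on $\D$, and off $\D$ let
\be\label{V}
V(\vx)=v(\vx)\prod_{e\in\Sigma}w_e(\vx)^{\theta(e)-1},\qquad w_e(\vx)=\sum_i\pi_i|x^{(i)}-e| .
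\ee
Equivalence of norms gives $w_t\asymp|m-t|+v$. Thus, for each $t\in I$,
\be\label{local}
V\asymp v\,w_t^{\theta(t)-1}\asymp v\,\big(|m-t|+v\big)^{\theta(t)-1}\qquad\text{near }t\1,
\ee
and $v\le V\le Cv^{\theta_0}$ on $I^n$, where $\theta_0=\min\theta$. The weights are modeled on the Ulam--von Neumann change of variables and on the orbifold metrics of one-dimensional dynamics. That a passage near a critical point offsets the expansion at an exceptional cycle is also familiar for rational maps \cite{GPRR}.

\begin{df}
The function $\theta$ is \emph{$\gamma$-admissible} if $\Sigma$ contains no periodic point from $(0,1)$ and if, on each boundary cycle, $\theta$ is constant, $\Lambda^\theta\le\gamma$, and $\theta=1$ in case $\Lambda=0$. A point $t\in I$ is \emph{regular} if $V(\vf(\vx))\le CV(\vx)$ for some $C$ and all $\vx\in I^n$ near $t\1$.
\end{df}

We state three lemmas and postpone their proofs to the end of the section. The first is a one-dimensional form of Katok's closing lemma \cite{Kat}.

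\begin{lem}\label{lem.close}
If $\nu$ is an ergodic invariant probability measure of $f$ and $\nu(\{0,1\})=0$, then $\int\ln|f'|\,d\nu\le\ln F_*$.
\end{lem}

\begin{lem}\label{lem.decay}
Let $\gamma\ge F_*$ and $\sigma\gamma<\mu<1$. Suppose that $\theta$ is $\gamma$-admissible and $X\subset I$ is a closed set of regular points. Then there are $C,\delta>0$ such that
\[
V(\vx_k)\le C\mu^kV(\vx_0)
\]
whenever $V(\vx_0)\le\delta$ and $m(\vx_j)\in X$ for $0\le j<k$.
\end{lem}

Recall that a point is \emph{wandering} if it has a neighborhood $U$ in $I$ with $f^k(U)\cap U=\emptyset$ for all $k\ge1$.

\begin{lem}\label{lem.weight}
Let $f$ be real analytic and nonconstant, and let $\gamma>F_*$. There is a $\gamma$-admissible $\theta$ whose nonregular points are finite in number and wandering.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm.C2}]
Let $\theta=1/2$ at $0$ and $1$, except on boundary cycles with $\Lambda=0$, and let $\theta=1$ elsewhere. This function is $\gamma$-admissible for $\gamma=\max\{F_*,\sqrt B\}$. Asymptotic stability follows from Lemma~\ref{lem.decay} with $X=I$, once we know that every $t$ is regular.

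If $\theta(f(t))=1$, regularity follows from (\ref{lip}) and (\ref{local}). Otherwise $e=f(t)$ is an endpoint, and $h=|f-e|$ is a nonnegative $C^2$ function that vanishes at $t$. By (\ref{local}) and the identity $\sqrt b-\sqrt a=(b-a)/(\sqrt a+\sqrt b)$,
\[
V(\vy)\asymp\osc\sqrt{|\vy-e\1|}\qquad\text{near }e\1,
\]
where the root is taken in each coordinate. For interior $t$ it therefore suffices to show that $\sqrt h$ is Lipschitz near $t$. This is Glaeser's inequality \cite{Gla}: if $|h''|<M$ and $s$ is close to $t$, then
\[
0\le h\big(s-h'(s)/M\big)\le h(s)-h'(s)^2/(2M).
\]
If $t$ is an endpoint, say $t=0$, then $\theta(0)=1/2$ and $V(\vx)\asymp\osc\sqrt{\vx}$ near the origin. In this case we apply the same inequality to $s\mapsto h(s^2)$ on $[-1,1]$.

Now suppose that $F_*>1$ and $\sigma F_*>1$. Choose $p\in(0,1)$ of period $q$ with $\sigma\Lambda(p)>1$. Its orbit lies in $(0,1)$, so $T^q$ is defined near the fixed point $p\1$, where its derivative is $(f^q)'(p)K^q$. This matrix has an eigenvector not parallel to $\1$ whose EV has modulus $(\sigma\Lambda(p))^q>1$. We use the strong unstable manifold theorem, which requires neither invertibility nor hyperbolicity \cite[\S5]{HPS}. It provides a $C^1$ disc through $p\1$, tangent to the sum of the eigenspaces with EVs of modulus greater than $1$, each point of which has a backward orbit converging to $p\1$. The disc contains a point $\vy\notin\D$. Trajectories starting arbitrarily close to $\D$ reach $\vy$, so $\D$ is unstable.
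\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.exact}]
Here $\sigma\le1$, so the instability statement follows from Theorem~\ref{thm.C2}. Let $\sigma F_*<1$. We may assume that $f$ is not constant. Choose $\gamma>F_*$ and $\mu$ with $\sigma\gamma<\mu<1$, take $\theta$ from Lemma~\ref{lem.weight}, and let $Z$ be the set of nonregular points. Fix $\rho>0$ such that each $U_z=(z-2\rho,z+2\rho)\cap I$, $z\in Z$, is disjoint from its forward images. Apply Lemma~\ref{lem.decay} to $X=\{t\in I:\dist(t,Z)\ge\rho\}$, and decrease $\delta<1$ so that $V(\vx)\le\delta$ implies $\osc\vx<\rho$.

If $V(\vx_j)\le\delta$ and $m(\vx_j)\notin X$, then $\vx_j\in U_z^n$ for some $z\in Z$. By (\ref{hull}), this happens at most once for each $z$. At such an exceptional step we use the bound $V(T\vx)\le Cv(T\vx)^{\theta_0}\le C'V(\vx)^{\theta_0}$, and between exceptional steps we use Lemma~\ref{lem.decay}. Consequently, if $V(\vx_j)\le\delta$ for all $j<k$, then
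\[
V(\vx_k)\le C''V(\vx_0)^{\theta_0^{|Z|}},
\]
with $C''$ independent of $k$. For small $V(\vx_0)$ the right-hand side is at most $\delta$, and by induction the estimate holds for all $k$. This proves stability. After the last exceptional step, Lemma~\ref{lem.decay} gives $v(\vx_k)=O(\mu^k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.explicit}]
It is enough to consider cycles contained in $(0,1)$. Put $s=(a-2)/2\in[1/2,1]$ and $c=s(1+s)$. In the variable $z=a(1/2-t)$, the map $f_a$ becomes $Q(z)=z^2-c$ on $[-1-s,1+s]$. Let $R(z)=2s^2(1+s)-z^2$. Expanding in powers of $z^2-s^2$, we find
\be\label{identity}
4s^2R(Q(z))-Q'(z)^2R(z)=4(1-s^2)(z^2-s^2)^2\ge0 .
\ee
We have $Q\ge-c$, the interval $[-c,c]$ is forward invariant, and $Q(z)<z$ on $(c,1+s)$. Hence every interior cycle lies in $[-c,c]$. On such a cycle $R>0$: for $s<1$ because $c^2<2s^2(1+s)$, and for $s=1$ because $|z|<2$. Multiplying the inequalities $Q'(z)^2\le4s^2R(Q(z))/R(z)$ along the cycle gives $\Lambda\le2s=a-2$. The fixed point $z=-s$ attains this value.

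A real polynomial $Q$ of degree $N$ that maps $[-1,1]$ into itself satisfies the Bernstein--Szeg\H{o} inequality $(1-z^2)Q'(z)^2\le N^2(1-Q(z)^2)$ on $[-1,1]$ \cite[\S5.1]{BE}. For the Chebyshev polynomial this is an identity, and $\max|Q'|=N^2$ is attained at the fixed point $1$. It remains to multiply along a cycle as before.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.close}]
We may assume that $\chi_\nu=\int\ln|f'|\,d\nu>0$. Apply the ergodic and recurrence theorems in the natural extension of $(f,\nu)$. They provide $t_0\in(0,1)$ and points $t_j$ with $f(t_j)=t_{j-1}$, such that a subsequence of $(t_j)$ tends to $t_0$ and $D_j=|(f^j)'(t_j)|$ satisfies $j^{-1}\ln D_j\to\chi_\nu$. Extend $f$ to $\R$ with $|f''|\le M$. Since $|f'(t_j)|=D_j/D_{j-1}$,
\[
|f'(s)/f'(t_j)-1|\le\eta_j:=2rMD_{j-1}D_j^{-2}\qquad\text{for }|s-t_j|\le2r/D_j .
\]
Choose $r>0$ such that $\sum_{j\ge1}\eta_j\le1/2$ and $J=[t_0-r,t_0+r]\subset(0,1)$. The map $f$ is monotone on the interval $|s-t_j|\le 2r/D_j$, and its image contains all points within $2r(1-\eta_j)/D_{j-1}$ of $t_{j-1}$. By induction, $f^j$ has an inverse branch $h_j$ on $J$ with $h_j(t_0)=t_j$ and
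\[
|h_j'|\le D_j^{-1}\prod_{i=1}^j(1-\eta_i)^{-1}\le2/D_j .
\]
For infinitely many $j$ we then have $h_j(J)\subset J$. The fixed point $p\in J$ of $h_j$ is periodic, and $|(f^j)'(p)|\ge D_j/2$. Hence $F_*\ge e^{\chi_\nu}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.decay}]
For $t\in X$ define
\[
\psi(t)=\limsup_{\vx\to t\1}\ \ln\frac{V(T\vx)}{V(\vx)},
\]
where $\vx\in I^n\setminus\D$ and $T\vx\in I^n$, with the conventions $\ln0=\sup\emptyset=-\infty$. Put $\psi=-\infty$ off $X$. The last expression in (\ref{local}) increases with $v$, so (\ref{K}) gives $V(K\vy)\le CV(\vy)$ near $\D$. Together with regularity, this shows that $\psi<\infty$. The function $\psi$ is upper semicontinuous, and hence bounded above.

We claim that $\int\psi\,d\nu\le\ln(\sigma\gamma)$ for every ergodic measure $\nu$ of $f$. Let $\omega(t)=\prod_{e\in\Sigma\setminus\{t\}}|t-e|^{\theta(e)-1}$.

Suppose first that $\nu(\Sigma)=0$. If $t,f(t)\notin\Sigma$, then (\ref{K}) and (\ref{lip}) give
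\[
\psi(t)\le\ln\big(\sigma|f'(t)|\,\omega(f(t))/\omega(t)\big).
\]
Sum this inequality along a typical orbit, up to times at which the orbit returns close to its starting point. We obtain $\int\psi\,d\nu\le\ln\sigma+\int\ln|f'|\,d\nu$. If $\nu(\{0,1\})=0$, the claim follows from Lemma~\ref{lem.close}. Otherwise $\nu$ is carried by a cycle through an endpoint. On this cycle either $\Lambda=0$, or $\Lambda\le\gamma$ by admissibility.

Suppose next that $\nu(\Sigma)>0$, so that $\nu$ is carried by a cycle meeting $\Sigma$. If the cycle contains a point $t\in\Sigma$ with $f(t)\notin\Sigma$, then $V(T\vx)\le Cv(\vx)=o(V(\vx))$ as $\vx\to t\1$, and $\psi(t)=-\infty$. Otherwise it is a boundary cycle with $\Lambda>0$ on which $\theta$ is constant. Let $e$ belong to it and $e'=f(e)$. Because $e'$ is an endpoint, $w_{e'}=|m-e'|$ on $I^n$, and the coupling does not change this quantity. Therefore,
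\[
w_{e'}(T\vx)=w_{e'}(\vf(\vx))=\big(|f'(e)|+o(1)\big)w_e(\vx)\qquad\text{as }\vx\to e\1 .
\]
It follows that $\psi(e)\le\ln\big(\sigma|f'(e)|^{\theta}\omega(e')/\omega(e)\big)$. Averaging over the cycle gives $\int\psi\,d\nu\le\ln(\sigma\Lambda^\theta)\le\ln(\sigma\gamma)$, and the claim is proved.

The rest is the usual passage from invariant measures to uniform bounds (cf.~\cite{SS}). There is an $N$ such that
\be\label{sum}
\sum_{j=0}^{N-1}\psi(f^j(t))<N\ln\mu\qquad\text{for all }t\in I .
\ee
Otherwise, the empirical measures of the orbit segments violating (\ref{sum}) would accumulate at an invariant measure with $\int\psi\,d\nu\ge\ln\mu$, and its ergodic decomposition would contradict the claim. By compactness, there are $C_1\ge1$ and $\delta_1>0$ with the following two properties when $V(\vx_0)\le\delta_1$. If $m(\vx_0)\in X$, then $V(\vx_1)\le C_1V(\vx_0)$. If $m(\vx_j)\in X$ for $0\le j<N$, then $V(\vx_N)\le\mu^NV(\vx_0)$. Indeed, a sequence of counterexamples with $\vx_0\to t\1$ would contradict $\psi(t)<\infty$ or (\ref{sum}), respectively. Splitting a trajectory into blocks of length $N$ proves the lemma with $\delta=\delta_1C_1^{-N}$.
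\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.weight}]
Let $\ell_k(t)$ be the order of vanishing of $f^k-f^k(t)$ at $t$. Call a boundary cycle $O$ \emph{steep} if $\Lambda(O)>\gamma$, and define $\theta_O\in(0,1)$ by $\Lambda(O)^{\theta_O}=\gamma$. If $f^k(t)$ belongs to a steep cycle $O$ for some $k\ge0$, we say that $t$ \emph{lands} on $O$ and set
\[
\vartheta(t)=\min\{1,\theta_O\ell_k(t)\}.
\]
This does not depend on $k$, because $f'\neq0$ on $O$. At all other points set $\vartheta=1$. Orders multiply under composition, so
\be\label{order}
\vartheta(f(t))\le\vartheta(t)\le\ell_1(t)\vartheta(f(t)).
\ee
Let $\theta=1$ at wandering points and $\theta=\vartheta$ elsewhere. We show below that $\Sigma$ is finite. Granting this, $\theta$ is $\gamma$-admissible. Near $t\1$, with $\ell=\ell_1(t)$, we have $w_{f(t)}(\vf(\vx))\asymp w_t(\vx)^\ell$ and $v(\vf(\vx))\le Cw_t(\vx)^{\ell-1}v(\vx)$. By (\ref{local}),
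\[
V(\vf(\vx))\le Cv(\vx)\,w_t(\vx)^{\ell\theta(f(t))-1}.
\]
Thus $t$ is regular if $\theta(t)\le\ell\theta(f(t))$. By (\ref{order}), this inequality can fail only at wandering points of the finite set $f^{-1}(\Sigma)$.

To prove that $\Sigma$ is finite, fix a steep cycle $O$ and write $\Lambda=\Lambda(O)$. After reflecting $I$ if necessary, $0\in O$. The map $g=f^2$ fixes $0$, and $g'(0)=\Lambda^2$. Choose $U=[0,b_0]$, $0<b_0<1$, on which $g'>1$. The intervals $g^k(U)=[0,b_k]$ increase with $k$. Let $b=\lim b_k$. The compact set $W=[0,b]\cup f([0,b])$ is forward invariant. A point outside $W$ that lands on $O$ is wandering, since it is not periodic and a neighborhood of it is eventually mapped into $U\subset W$. Hence, if $y\in\Sigma$ lands on $O$, then $y$ or $f(y)$ belongs to $Y\cup\{0,b\}$, where
\[
Y=\{y\in(0,b):\ y\text{ lands on }O,\ \vartheta(y)<1\}.
\]
As $f$ is finite-to-one, it suffices to show that $Y$ is finite.

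First, $Y\subset g^N(U)$ for some $N\ge1$. This is clear if $(b_k)$ is eventually constant. Otherwise $(b_k)$ is strictly increasing and $g<b$ on $[0,b)$. The maximum $b_{k+1}$ of $g$ on $[0,b_k]$ is then attained at some $t\in(b_{k-1},b_k]$, where $g(t)>t$. The analytic function $g(t)-t$ has finitely many zeros, so $t<g(t)<b$ on $(b_N,b)$ for some $N$. This interval is $g$-invariant and lies in $(0,1)$, so it does not meet $Y$.

Now let $y\in Y$ and $y=g^N(z)$ with $z\in(0,b_0]$. We claim that $(g^N)'(z)=0$. If not, then $f^q(z)=0$ for some $q$, and $\ell=\ell_q(z)$ satisfies $\ell\theta_O<1$. Let $h:U\to U$ be the inverse branch of $g$ that fixes $0$. It is a smooth contraction, so $(h^k)'\asymp\Lambda^{-2k}$ on $U$, uniformly in $k$. On a short interval $[z_1,z]\subset(0,b_0]$,
\[
h^k(t)\asymp\Lambda^{-2k},\qquad f^q(t)\asymp(z-t)^\ell,\qquad|(f^q)'(t)|\asymp(z-t)^{\ell-1}.
\]
For large $k$, the intermediate value theorem gives $p_k\in(z_1,z)$ with $f^q(p_k)=h^k(p_k)$. Then $f^{q+2k}(p_k)=p_k$, $z-p_k\asymp\Lambda^{-2k/\ell}$, and
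\[
|(f^{q+2k})'(p_k)|=|(f^q)'(p_k)|/(h^k)'(p_k)\asymp\Lambda^{2k/\ell}.
\]
Letting $k\to\infty$, we get $F_*\ge\Lambda^{1/\ell}>\gamma$, a contradiction. Thus $Y$ consists of critical values of $g^N$, of which there are finitely many.
\end{proof}

\section{Random initial conditions}\label{sec.random}
The stability in Theorem~\ref{thm.exact} is in general not uniform in the size of the network.

\begin{ex}\label{ex.nonuniform}
Take $f_4$ on the complete graph, with $1/2<\epsilon<3/4$ and $\vx_0=(\delta,0,\dots,0)$, $0<\delta<1$. Condition (\ref{window}) holds for all $n$. For fixed $k$ and $n\to\infty$, the first coordinate of $\vx_k$ tends to the $k$th iterate of $\delta$ under $t\mapsto4(1-\epsilon)t(1-t)$, and the other coordinates tend to $0$. These iterates converge to a positive fixed point, however small $\delta$ is.
\end{ex}

For random initial data we can recover uniformity in $n$, and do so in the whole window predicted in \cite{JJ}. Assume that
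\be\label{chi}
\lim_{k\to\infty}k^{-1}\ln|(f^k)'(t)|=\chi>0\qquad\text{for Lebesgue almost every }t\in I .
\ee
This holds for $f_a$ whenever it has an absolutely continuous invariant probability measure \cite{Kel}, and hence for a set of parameters of positive measure \cite{Jak}. For $a=4$, $e^\chi=F_*=2$. For the other such parameters, the inequality in (\ref{identity}) is strict almost everywhere, and integration of its logarithmic form gives $e^\chi<F_*$.

\begin{thm}\label{thm.random}
Let $f:I\to I$ be a $C^2$ map satisfying (\ref{chi}). Let $0<\sigma_0<e^{-\chi}$, $C_*\ge1$, and $0<\alpha<1/4$. There is a $\delta_0>0$, depending only on $f,\sigma_0,C_*,\alpha$, with the following property. Suppose that $0<\epsilon\le1$, $\delta>0$, and one of the following holds:
\begin{itemize}
\item[(A)] $\osc(K^k\vx)\le C_*\sigma_0^k\osc\vx$ for all $k\ge0$ and $\vx\in\R^n$, and $\delta\le\delta_0$;
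\item[(B)] $\Gamma$ is vertex-transitive of degree $d$, $\max\{\sigma,1-\epsilon\}\le\sigma_0$, and $\delta\le\delta_0\min\{1,\sqrt{d/\ln n}\}$.
\end{itemize}
Let $\vx_0=\zeta\1+\delta\xi$, where $\zeta$ and $\xi$ are independent and uniformly distributed on $[0,1-\delta]$ and $I^n$, respectively. Then $\osc\vx_k\to0$ exponentially fast with probability at least $1-4\alpha$.
\end{thm}

On any fixed graph, the first condition in (A) holds with some $C_*$ as soon as $\sigma\le\sigma_0$. In (B), the bound on $1-\epsilon$ follows from the bound on $\sigma$ if $\lambda_2\le1$, which is the case unless $\Gamma$ is complete. The Euclidean distance from $\vx_0$ to $\D$ is typically of order $\delta\sqrt n$, so a contraction estimate in a small Euclidean neighborhood of $\D$ would require $\delta=O(n^{-1/2})$.

We begin with notation. In this section, $C$ and $c$ denote positive constants that depend only on $f,\sigma_0,C_*,\alpha$. Extend $f$ to $\R$ with $|f'|,|f''|\le M$, and define $\beta>0$ by $\sigma_0e^\chi=e^{-10\beta}$. Write $\tau_k=f^k(\tau)$ and $D_k=|(f^k)'(\tau)|$. By (\ref{chi}), there are $C_0\ge1$ and a compact set $G\subset(0,1)$ of measure at least $1-\alpha$ such that
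\be\label{pesin}
C_0^{-1}e^{(\chi-\beta)k}\le D_k\le C_0e^{(\chi+\beta)k},\qquad\tau\in G,\ k\ge0 .
\ee
For $0<\rho<1$ put
\[
r_k(\tau)=\rho D_ke^{-(\chi+4\beta)k},\qquad R_k=C_0\rho e^{-3\beta k},\qquad s_k=\rho^2e^{-5\beta k}.
\]
For $\tau\in G$ we have $r_k,s_k\le R_k$, $s_k\le C\rho r_{k+1}$, and $|f'(\tau_k)|\ge ce^{-2\beta k}$. Consequently,
\be\label{distort}
|f'(s)/f'(\tau_k)-1|\le\eta_k:=C\rho e^{-\beta k}\qquad\text{for }|s-\tau_k|\le3R_k .
\ee
Fix $\rho$ so small that $\dist(G,\{0,1\})>2\rho$, $\prod_k(1+\eta_k)\le1+\alpha$, and
\be\label{cover}
(1-\eta_k)|f'(\tau_k)|r_k-Ms_k\ge r_{k+1},\qquad \tau\in G,\ k\ge0 .
\ee
The last requirement can be met because $|f'(\tau_k)|r_k=e^{\chi+4\beta}r_{k+1}$.

We say that $(t_0,\dots,t_k)$ \emph{tracks} $\tau\in G$ if $|t_j-\tau_j|\le r_j(\tau)$ for $0\le j\le k$. Let $\Pi\vx=\vx-m(\vx)\1$. Each tracking sequence drives the truncated system
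\be\label{trunc}
\vu_0=\delta\Pi\xi,\qquad\vu_{j+1}=K\Pi g_j(\vu_j),\qquad g_j(u)=f(t_j+[u]_j)-f(t_j),
\ee
where $[u]_j$ is the point of $[-s_j,s_j]$ nearest to $u$, and $g_j$ acts on each coordinate. Truncation and concentration are also combined in \cite{PST}, to describe the hubs of a network over long finite times. Here we need an estimate for all times and all driving sequences at once, because the mean of the true trajectory depends sensitively on $\xi$.

\begin{lem}\label{lem.trunc}
Assume (A) or (B) with $\delta_0$ small enough. With probability at least $1-\alpha$, the vector $\xi$ is such that $\|\vu_k\|_\infty\le s_k$ for every $k$ and every tracking sequence $(t_0,\dots,t_k)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm.random}]
The argument is a dimension-free version of the proof of absolute continuity of stable laminations (cf.~\cite{PS}). Fix $\xi$ as in Lemma~\ref{lem.trunc}. Let $\vx_k(t)=T^k(t\1+\vu_0)$ and $m_k(t)=m(\vx_k(t))$. Denote by $S_k$ the set of $t$ for which $(m_0(t),\dots,m_k(t))$ tracks some point of $G$. These sets are compact and decrease with $k$. For $t\in S_k$, drive (\ref{trunc}) by $t_j=m_j(t)$. The truncation is never active, so by induction $\vu_j=\Pi\vx_j(t)$. Hence
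\be\label{close}
\|\Pi\vx_k(t)\|_\infty\le s_k,\qquad|m_{k+1}(t)-f(m_k(t))|\le Ms_k,\qquad t\in S_k .
\ee
We will show that each $S_k$ has measure at least $1-3\alpha$.

Suppose that $(m_0(t),\dots,m_{k-1}(t))$ tracks $\tau$, and let $\vz_j=\vx_j'(t)/(f^j)'(\tau)$. Then $\vz_0=\1$. By (\ref{distort}) and (\ref{close}), $\vz_{j+1}=K(I_n+E_j)\vz_j$ for $j<k$, where $E_j$ is diagonal with entries of modulus at most $\eta_j$. As $K$ is stochastic, $\|\vz_k-\1\|_\infty\le\prod_j(1+\eta_j)-1$. Therefore,
\be\label{deriv}
|m_k'(t)/(f^k)'(\tau)-1|\le\alpha .
\ee
Let $J_k(\tau)\subset S_k$ be the set of $t$ for which $(m_0(t),\dots,m_k(t))$ tracks $\tau$. We claim that it is an interval, which $m_k$ maps monotonically onto $[\tau_k-r_k,\tau_k+r_k]$. This is clear for $k=0$. If it holds for $k$, then $m_{k+1}$ is monotone on $J_k(\tau)$ by (\ref{deriv}). Its image contains $[\tau_{k+1}-r_{k+1},\tau_{k+1}+r_{k+1}]$ by (\ref{distort}), (\ref{cover}), and (\ref{close}). This proves the claim. The same reasoning with $\vu_0=0$ gives an interval $J_k^0(\tau)$, with $\tau$ in its interior, which $f^k$ maps onto $[\tau_k-r_k,\tau_k+r_k]$. By (\ref{deriv}), the map
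\[
H_\tau=m_k^{-1}\circ f^k:\ J_k^0(\tau)\to J_k(\tau)
\]
has derivative at least $(1-\alpha)/(1+\alpha)\ge1-2\alpha$.

Suppose that $H_\tau(s)=H_{\tau'}(s')=t$. Then $f^k(s)=f^k(s')$. For $j\le k$,
\[
|f^j(s')-\tau_j|\le|f^j(s')-m_j(t)|+|m_j(t)-\tau_j|\le3R_j ,
\]
and also $|f^j(s)-\tau_j|\le R_j$. By (\ref{distort}), $f$ is injective on each interval $[\tau_j-3R_j,\tau_j+3R_j]$, so $s=s'$. Now partition $G$ into finitely many Borel sets, each contained in some $J_k^0(\tau)$. Their images under the corresponding maps $H_\tau$ are disjoint subsets of $S_k$. Hence $S_k$ has measure at least $(1-2\alpha)(1-\alpha)\ge1-3\alpha$, and so does $S=\bigcap_kS_k$.

Given $\xi$, the mean $m(\vx_0)$ is uniformly distributed on a subinterval of $I$ that contains $[\delta,1-\delta]$. If $\delta_0\le\rho$, this subinterval contains $S$. Thus, with probability at least $(1-\alpha)(1-3\alpha)\ge1-4\alpha$, (\ref{close}) gives $\osc\vx_k\le2s_k$ for all $k$.
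\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.trunc}]
Since $m(\vu_k)=0$, we have $\|\vu_k\|_\infty\le\osc\vu_k$. Let the driving sequence track $\tau$. By (\ref{distort}), $g_j$ has Lipschitz constant at most $(1+\eta_j)|f'(\tau_j)|$. By (\ref{pesin}),
\be\label{prod}
\sigma_0^{k-l}D_k/D_l\le C_0^2e^{-9\beta k+11\beta l},\qquad0\le l\le k .
\ee

In case (A), let $\|\vx\|_*=\sup_k\sigma_0^{-k}\osc(K^k\vx)$. Then $\osc\vx\le\|\vx\|_*\le C_*\osc\vx$ and $\|K\vx\|_*\le\sigma_0\|\vx\|_*$. If $\|\vu_j\|_\infty\le s_j$, then $g_j(\vu_j)=f'(\tau_j)(\vu_j+\mathbf e)$ with $\osc\mathbf e\le\eta_j\osc\vu_j$, so that
\[
\|\vu_{j+1}\|_*\le\sigma_0|f'(\tau_j)|(1+C_*\eta_j)\|\vu_j\|_* .
\]
By induction, $\osc\vu_k\le C\delta e^{-9\beta k}\le s_k$ for every $\xi$, provided that $\delta_0$ is small.

In case (B), write
\be\label{split}
\vu_{k+1}=(1-\epsilon)\Pi g_k(\vu_k)+\epsilon\vy_k,\qquad\vy_k=d^{-1}A\,\Pi g_k(\vu_k),
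\ee
and first keep the driving sequence fixed. The coordinates of $\vy_k$ add up to zero. They are identically distributed, because the map $\xi\mapsto\vy_k$ commutes with the automorphisms of $\Gamma$. Hence each has expectation zero. The Euclidean operator norm of $K\Pi$ is at most $\sigma_0$, and the rows of $d^{-1}A$ have Euclidean norm $d^{-1/2}$. Each coordinate of $\vy_k$ is therefore a Lipschitz function of $\xi$, with constant at most
\[
2\delta d^{-1/2}\sigma_0^kD_{k+1}\le C\delta d^{-1/2}e^{-9\beta k}.
\]
A function $\Phi$ on $I^n$ with Euclidean Lipschitz constant $1$ satisfies $\mathbb P(|\Phi(\xi)-\mathbb E\Phi(\xi)|>s)\le2e^{-s^2/2}$. This follows from Gaussian concentration, since $\xi$ is the image of a standard Gaussian vector under a contraction \cite[Chapter~2]{Led}. Thus, for $\kappa>0$,
\be\label{tail}
\mathbb P\big(\|\vy_k\|_\infty>\kappa e^{-8\beta k}\big)\le2n\exp\big(-c\kappa^2d\delta^{-2}e^{2\beta k}\big).
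\ee

Next we vary the driving sequence. The matrices $K\Pi$ and $d^{-1}A\Pi$ have norm at most $2$ on $\ell^\infty$. Hence, changing each $t_j$ by at most $h$ changes $\vy_k$ by at most $C^{k+1}h$ in $\ell^\infty$, for every $\xi$. In the set of tracking sequences $(t_0,\dots,t_k)$, choose a net of mesh $\kappa e^{-8\beta k}C^{-k-1}$ with at most $\exp(C_\kappa(k+1)^2)$ elements. Here $C_\kappa$ does not depend on $\Gamma$. Apply (\ref{tail}) to all elements of all these nets, and note that $d\delta^{-2}\ge\delta_0^{-2}(1+\ln n)/2$. Outside an event of probability at most
\be\label{union}
2n\sum_{k\ge0}\exp\Big(C_\kappa(k+1)^2-c\kappa^2\delta_0^{-2}(1+\ln n)e^{2\beta k}\Big),
\ee
we obtain $\|\vy_k\|_\infty\le2\kappa e^{-8\beta k}$ for all $k$ and all tracking sequences. Then (\ref{split}) gives
\[
\osc\vu_{j+1}\le\sigma_0(1+\eta_j)|f'(\tau_j)|\osc\vu_j+4\kappa e^{-8\beta j}.
\]
Iterating and using (\ref{prod}), we find
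\[
\osc\vu_k\le C(\delta+\kappa)e^{-9\beta k}\sum_{l=0}^ke^{3\beta l}\le C'(\delta+\kappa)e^{-6\beta k}.
\]
Take $\kappa=\rho^2/(2C')$. Then choose $\delta_0\le\kappa$ so small that (\ref{union}) is at most $\alpha$ for all $n$.
\end{proof}

\section{Connectivity}\label{sec.conn}
We now return to the families of graphs examined in \cite{MT}. Throughout this section, $0<\epsilon\le1$. For $F_*>1$, the interval (\ref{window}) is nonempty exactly when
\be\label{ratio}
\frac{\lambda_n}{\lambda_2}<\frac{F_*+1}{F_*-1}.
\ee
For $f_4$ the right-hand side equals $3$, compared with $5/3$ when $F$ is used in place of $F_*$. We write $\lambda_*=\max_{i\ge2}|1-\lambda_i|$, so that
\be\label{sigma}
1-\epsilon\lambda_2\le\sigma\le1-\epsilon+\epsilon\lambda_* .
\ee

\subsection{Cayley graphs}
\begin{ex}
The ring $\Cay(\Z_n,\{\pm1\})$ has EVs $1-\cos(2\pi j/n)$. For $f_4$ and $n=3,4,5$, the windows (\ref{window}) are
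\[
\Big(\frac13,1\Big),\qquad\Big(\frac12,\frac34\Big),\qquad\Big(\frac{5+\sqrt5}{10},\frac{15-3\sqrt5}{10}\Big).
\]
The condition $\sigma F<1$ holds for no $\epsilon$ when $n=4$ or $5$. For $n\ge6$ we have $\lambda_n/\lambda_2>3$, and $\D$ is unstable for every $\epsilon$.
\end{ex}

Cayley graphs are vertex-transitive, so case (B) of Theorem~\ref{thm.random} applies to them.

\begin{ex}
Let $\Gamma$ be the Cayley graph of $\Z_n$ generated by $\lceil C\ln n\rceil$ independent uniform elements and their negatives. For each $\eta>0$ there is a $C\ge1$ such that $\lambda_*\le\eta$ with probability tending to $1$ \cite{AR,LR}. The degree is at least $\ln n$ with probability tending to $1$ as well. Given $\epsilon>1-e^{-\chi}$, choose $\eta$ such that $\sigma_0=1-\epsilon+\epsilon\eta<e^{-\chi}$. By (\ref{sigma}), Theorem~\ref{thm.random} holds on these graphs with $\delta=\delta_0$ independent of $n$, although they have only $O(n\ln n)$ edges.
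\end{ex}

\subsection{Complete, random, and quasirandom graphs}
When the positive EVs concentrate at a polynomial rate, no symmetry is needed.

\begin{lem}\label{lem.dense}
Let $b>0$ and $1-\epsilon<\sigma_0<1$. There are $C_*$ and $n_0$ such that $\osc(K^k\vx)\le C_*\sigma_0^k\osc\vx$ for all $k$ and $\vx$, on every graph with $n\ge n_0$ and $\lambda_*\le n^{-b}$.
\end{lem}
\begin{proof}
The matrices $K$ and $P=I_n-L$ are stochastic and do not increase $\osc$. Since $\pi_i\ge n^{-2}$, we have $\osc(P^j\vx)\le2n\,v(P^j\vx)\le2n^{1-jb}\osc\vx$. Fix an integer $j_0>1/b$. Expanding $K^N=((1-\epsilon)I_n+\epsilon P)^N$ for $N\ge j_0$ gives
\[
\osc(K^N\vx)\le\Big(\sum_{j<j_0}\binom Nj(1-\epsilon)^{N-j}+2n^{1-j_0b}\Big)\osc\vx .
\]
Choose $N$, and then $n_0$, so that the factor on the right is at most $\sigma_0^N$. The lemma follows with $C_*=\sigma_0^{-N}$.
\end{proof}

The complete graph has $\lambda_*=1/(n-1)$, and Paley graphs have $\lambda_*=O(n^{-1/2})$. Erd\H{o}s--R\'enyi and Chung--Lu graphs with minimal expected degree $w\gg\ln n$ satisfy $\lambda_*=O(\sqrt{\ln n/w})$ with probability tending to $1$ \cite{CR}. They are covered by Lemma~\ref{lem.dense} if $w$ is at least a positive power of $n$. (The loops allowed in the Chung--Lu model do not affect our arguments.) On all these graphs, the critical coupling in Theorem~\ref{thm.exact} tends to $1-F_*^{-1}$. For the logistic family this limit is $(a-3)/(a-2)$, in place of the upper bound $(a-1)/a$ given by \cite{MT}. For each $\epsilon>1-e^{-\chi}$ and all large $n$, Theorem~\ref{thm.random} holds on them with $\delta$ independent of $n$.

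\subsection{Expanders}
An exact criterion also determines the degree that a large regular network must have.

\begin{cor}
Let $f$ be real analytic and $d\ge3$. If $2F_*\sqrt{d-1}>d$, then there are only finitely many connected $d$-regular graphs on which $\D$ is stable for some $\epsilon\in(0,1]$. If $2F_*\sqrt{d-1}<d$, then there is an $\epsilon_0<1$ such that, on a uniformly random $d$-regular graph, $\D$ is asymptotically stable for all $\epsilon\in[\epsilon_0,1]$ with probability tending to $1$ as $n\to\infty$.
\end{cor}
\begin{proof}
The Alon--Boppana bound \cite{HLW} states that $1-\lambda_2\ge2\sqrt{d-1}/d-o(1)$ as $n\to\infty$, uniformly over $d$-regular graphs. By Friedman's theorem \cite{Fri}, for each $\eta>0$ a random $d$-regular graph has $\lambda_*\le2\sqrt{d-1}/d+\eta$ with probability tending to $1$. Combine these bounds with (\ref{sigma}) and Theorem~\ref{thm.exact}.
\end{proof}

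For $f_4$, the first alternative holds for $d\le14$ and the second for $d\ge15$. With $F$ in place of $F_*$, one would need $d\ge63$.

\section{Discussion}
The constant $F$ of \cite{MT} is replaced here by two smaller ones. The constant $F_*$ marks the loss of stability of the synchronous set. The constant $e^\chi$ gives a window in which most small perturbations decay, and on well connected graphs their amplitude need not shrink as nodes are added. For $4t(1-t)$ the two constants coincide. The reason that boundary cycles drop out can be seen in the proof of Lemma~\ref{lem.decay}. Near an endpoint, the spread of the coordinates is bounded by a multiple of the distance from their mean to that endpoint. The map expands both quantities at the same rate, while the coupling reduces the spread and preserves the mean.

Several questions are left open. We do not treat the borderline case $\sigma F_*=1$, and we do not know whether $\sqrt B$ can be removed from Theorem~\ref{thm.C2} for all $C^2$ maps. Our converse statements concern Lyapunov stability, and they do not exclude that trajectories return to $\D$ after a large excursion. Theorem~\ref{thm.random} is only a sufficient condition. In particular, we do not know whether the factor $\sqrt{d/\ln n}$ in it is needed, or whether a similar bound holds on sparse graphs without symmetry.

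\end{document}
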